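\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{tw}{Theorem}[section]
\newtheorem{defi}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\newtheorem{cor}[tw]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the invariance of basic Hodge numbers]{A short proof of the invariance of basic Hodge numbers of Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Ra\'{z}ny's theorem that the basic Hodge numbers are constant in every smooth family of compact Sasakian manifolds. The proof compares the harmonic representatives of one de Rham class for two nearby metrics by means of the Cauchy--Schwarz inequality. It uses no perturbation theory of elliptic operators, and it shows that the basic Hodge numbers are locally constant even in the $C^0$ topology.
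\end{abstract}
\maketitle

\section{Introduction}
This note concerns the behaviour of basic Dolbeault cohomology in families of Sasakian manifolds. Goertsches, Nozawa and T\"{o}ben \cite{GNT} showed that its dimensions, the basic Hodge numbers, are unchanged by deformations of type I, and asked about general deformations. Ra\'{z}ny \cite[Theorem 1.1]{R1} settled their question with the following result, for which we give a simpler proof:
\begin{tw}\label{main} Let $\{(M_s,\xi_s,\eta_s,g_s,\phi_s)\}_{s\in[0,1]}$ be a smooth family of compact Sasakian manifolds. Then for all integers $p,q$ the basic Hodge number $h^{p,q}_s$ does not depend on $s$.
\end{tw}
The obstacle is that the spaces of basic forms can jump with $s$. In \cite{R1}, following \cite{GNT}, the basic Laplacian is extended to a strongly elliptic operator on transverse forms. The spectral theory of Kodaira and Spencer \cite{KS} for families of such operators, combined with the invariance of the basic Betti numbers, then shows that the basic harmonic forms make up a smooth bundle. The extension to $\mathcal{S}$-manifolds in \cite{R2} also passes through such a bundle. Another proof, based on Vaisman geometry, is due to Ornea and Verbitsky \cite[Theorem 31.25]{OV2}. We know it only from its mention in \cite{RZ}; the natural route through the Vaisman manifolds $M_s\times\mathbb{S}^1$ calls for the computation of their Dolbeault cohomology \cite{Ts} and for the semi-continuity theorem of \cite{KS}.

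Our proof consists of two statements. Theorem \ref{Rank} says that a continuous family of pointwise orthogonal projections which preserve harmonic forms has constant rank on harmonic forms. It is the only step involving the deformation, and it follows from two lines of inequalities. Theorem \ref{Tach} says that, below the middle dimension, the harmonic forms of a Sasakian manifold are the primitive basic harmonic forms. It allows us to apply Theorem \ref{Rank} to the projections onto forms of type $(p,q)$. No auxiliary operator or manifold, spectral theory or semi-continuity theorem is needed. The analytic results we quote are the Hodge theorem and its basic version \cite{E}, which \cite{R1} uses as well. Both concern a single fixed structure.

Theorem \ref{Tach} is a classical result going back to Tachibana \cite{Ta} (see \cite[Proposition 7.4.13]{BG}, \cite[Theorem 6.6]{OV1} and, for a generalization, \cite{R2}). We include a proof, which is the usual Gysin sequence argument written out on forms. Detecting Hodge numbers by a pointwise operator acting on harmonic forms is an idea already present in \cite[Theorem 3.1]{R1}. Comparing $C^0$-close metrics through a variational principle is also a familiar device, see e.g. \cite{D}. Our contribution is the observation that these ingredients suffice once one works in the fixed space $H^k(M,\mathbb{C})$.

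Section 2 collects standard facts, and Section 3 contains the proof.

\section{Preliminaries}
All forms are smooth and complex-valued, and forms of negative degree are zero. Manifolds are compact, without boundary and, since components can be treated separately, connected.

\subsection{Harmonic forms}
Let $(M,g)$ be an oriented Riemannian manifold with star operator $*$ and Hermitian $L^2$ product $\langle\cdot,\cdot\rangle$. We write $\mathcal{H}^k$ for the space of harmonic $k$-forms, i.e. those with $d\alpha=0$ and $d{*\alpha}=0$. By the Hodge theorem $\mathcal{H}^k$ is finite-dimensional and each de Rham class contains exactly one harmonic form. Harmonic forms are orthogonal to exact ones. Hence, if $\alpha$ is harmonic and $\beta$ is cohomologous to $\alpha$, then:
\begin{equation}\label{min}
\langle\beta,\alpha\rangle=\|\alpha\|^2\qquad\text{and}\qquad\|\alpha\|\leq\|\beta\|.
\end{equation}

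\subsection{Sasakian manifolds}
We refer to \cite{BG} for the material of this subsection.
\begin{defi} A Sasakian structure $(\xi,\eta,g,\phi)$ on a manifold $M$ of dimension $2n+1$ consists of a contact form $\eta$, its Reeb field $\xi$, a Riemannian metric $g$ and an endomorphism $\phi$ of $TM$ such that:
$$\phi^2=-Id+\eta\otimes\xi,\qquad g=\eta\otimes\eta+d\eta(\cdot,\phi\,\cdot),\qquad \mathcal{L}_\xi\phi=0,$$
and such that $\phi$ induces an integrable complex structure on the local quotients of $M$ by the flow of $\xi$.
\end{defi}
Other conventions replace $d\eta$ in this definition by a non-zero constant multiple, which affects nothing below. The field $\xi$ is Killing. Its orbits form a homologically orientable, transversely K\"{a}hler foliation with K\"{a}hler form $d\eta$. A form $\alpha$ is \emph{transverse} if $i_\xi\alpha=0$, and \emph{basic} if moreover $\mathcal{L}_\xi\alpha=0$.

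The operator $\phi$ acts skew-adjointly on $T^*M\otimes\mathbb{C}$. Its eigenbundles are $\mathbb{C}\eta$, $E^{1,0}$ and $E^{0,1}$, with eigenvalues $0$, $i$ and $-i$. The sections of $E^{p,q}:=\bigwedge^pE^{1,0}\otimes\bigwedge^qE^{0,1}$ are the transverse forms of type $(p,q)$. For $k=p+q$ we denote by
$$\Pi^{p,q}:\textstyle\bigwedge^kT^*M\otimes\mathbb{C}\rightarrow E^{p,q}$$
the orthogonal projection, defined on \emph{all} $k$-forms. The projections onto $E^{1,0}$ and $E^{0,1}$ are $\pi_\pm=-\frac12(\phi^2\pm i\phi)$, and $\Pi^{p,q}$ is the coefficient of $x^py^q$ in $\bigwedge^k(x\pi_++y\pi_-)$. In particular $\Pi^{p,q}$ depends continuously on $\phi$.

Orient $M$ by $\eta\wedge(d\eta)^n$ and $\ker\eta$ by $(d\eta)^n$, and let $*_b$ be the star operator of $\ker\eta$, acting on transverse forms. Put $L\alpha:=d\eta\wedge\alpha$ and let $\Lambda$ be the pointwise adjoint of $L$ on transverse forms. These two operators have bidegrees $(1,1)$ and $(-1,-1)$. By linear algebra, $L$ is injective on transverse forms of degree less than $n$, and for a transverse $k$-form $\alpha$ we have:
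\begin{equation}\label{star}
*\alpha=(-1)^k\,\eta\wedge *_b\alpha,\qquad L{*_b\alpha}=*_b\Lambda\alpha.
\end{equation}

\subsection{Basic Hodge theory}
The basic Hodge number $h^{p,q}$ is the dimension of the $\bar\partial$-cohomology of basic forms in bidegree $(p,q)$. A basic form $\alpha$ is \emph{basic harmonic} if $d\alpha=0$ and $d{*_b\alpha}=0$. We write $\mathcal{H}^k_b$ and $\mathcal{H}^{p,q}_b$ for the spaces of such forms of degree $k$ and of type $(p,q)$. The Hodge theory of El Kacimi-Alaoui for homologically orientable transversely K\"{a}hler foliations (\cite[Section 3]{E}, see also \cite[Section 7.2]{BG}) gives:
\begin{tw}\label{EK} On a compact Sasakian manifold:
\begin{enumerate}
\item[(a)] $\mathcal{H}^k_b$ is finite-dimensional, and each closed basic $k$-form differs from exactly one element of $\mathcal{H}^k_b$ by the differential of a basic form;
\item[(b)] $\mathcal{H}^k_b=\bigoplus_{p+q=k}\mathcal{H}^{p,q}_b$ and $\dim\mathcal{H}^{p,q}_b=h^{p,q}$;
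\item[(c)] $L$ and $\Lambda$ send basic harmonic forms to basic harmonic forms.
\end{enumerate}
\end{tw}
The spaces of \emph{primitive} basic harmonic forms are $\mathcal{P}^k:=\mathcal{H}^k_b\cap\ker\Lambda$ and $\mathcal{P}^{p,q}:=\mathcal{H}^{p,q}_b\cap\ker\Lambda$. By (b) and (c), and because $L$ and $\Lambda$ are adjoint, we have:
\begin{equation}\label{prim}
\mathcal{P}^k=\bigoplus_{p+q=k}\mathcal{P}^{p,q},\qquad \mathcal{H}^{p,q}_b=\mathcal{P}^{p,q}\oplus L\mathcal{H}^{p-1,q-1}_b.
\end{equation}
The injectivity of $L$ and the bijection $\alpha\mapsto *_b\overline{\alpha}$ from $\mathcal{H}^{p,q}_b$ to $\mathcal{H}^{n-p,n-q}_b$ now give:
\begin{equation}\label{numbers}
h^{p,q}=h^{n-p,n-q}=\sum_{j\geq0}\dim\mathcal{P}^{p-j,q-j}\qquad\text{for }p+q\leq n.
\end{equation}

\section{Constancy of basic Hodge numbers in families of Sasakian manifolds}
We first deal with the deformation, in a purely Riemannian setting. A subscript $s$ marks objects defined by the structure with parameter $s$. A family of smooth tensors is called continuous if it is continuous on $M\times[0,1]$.

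\begin{tw}\label{Rank} Let $\{g_s\}_{s\in[0,1]}$ be a continuous family of Riemannian metrics on a compact oriented manifold $M$. Let $\{\Pi_s\}_{s\in[0,1]}$ be a continuous family of endomorphisms of the bundle $\bigwedge^kT^*M\otimes\mathbb{C}$ such that each $\Pi_s$ is a $g_s$-orthogonal projection and $\Pi_s\mathcal{H}^k_s\subset\mathcal{H}^k_s$. Then $\dim\Pi_s\mathcal{H}^k_s$ does not depend on $s$.
\begin{proof} Since $M\times[0,1]$ is compact, the metrics $g_s$ are uniformly equivalent and $\Pi_s$ is uniformly continuous in $s$. Hence there are $C,\varepsilon>0$ such that for every $k$-form $\gamma$ and all $s,t$ with $|s-t|<\varepsilon$:
\begin{equation}\label{close}
\|\gamma\|_s\leq C\|\gamma\|_t,\qquad \|(\Pi_s-\Pi_t)\gamma\|_s\leq\tfrac{1}{2C^2}\|\gamma\|_s.
\end{equation}
Fix such $s$ and $t$. For $\alpha\in\Pi_s\mathcal{H}^k_s$ let $\beta$ be the $g_t$-harmonic form cohomologous to $\alpha$. We claim that the linear map
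$$\Pi_s\mathcal{H}^k_s\rightarrow\Pi_t\mathcal{H}^k_t,\qquad\alpha\mapsto\Pi_t\beta,$$
is injective. As $\beta$ is $g_t$-harmonic, (\ref{min}) and (\ref{close}) give:
$$\|\beta\|_s\leq C\|\beta\|_t\leq C\|\alpha\|_t\leq C^2\|\alpha\|_s.$$
Suppose that $\Pi_t\beta=0$. As $\alpha$ is $g_s$-harmonic and $\Pi_s\alpha=\alpha$, they also give:
$$\|\alpha\|_s^2=\langle\beta,\alpha\rangle_s=\langle(\Pi_s-\Pi_t)\beta,\alpha\rangle_s\leq\tfrac{1}{2C^2}\|\beta\|_s\|\alpha\|_s\leq\tfrac12\|\alpha\|_s^2.$$
Thus $\alpha=0$, which proves the claim. Exchanging $s$ and $t$ shows that the two dimensions are equal whenever $|s-t|<\varepsilon$, and hence for all $s$ and $t$.
\end{proof}
\end{tw}

To apply this to $\Pi^{p,q}$ we need to know the harmonic forms of a single Sasakian manifold.

\begin{tw}[Tachibana]\label{Tach} On a compact Sasakian manifold of dimension $2n+1$ we have $\mathcal{H}^k=\mathcal{P}^k$ for all $k\leq n$.
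\begin{proof} A form $\alpha\in\mathcal{P}^k$ is closed, and by (\ref{star}):
$$(-1)^k\,d{*\alpha}=d(\eta\wedge *_b\alpha)=*_b\Lambda\alpha-\eta\wedge d{*_b\alpha}=0.$$
Hence $\mathcal{P}^k\subset\mathcal{H}^k$.

Conversely, let $\gamma\in\mathcal{H}^k$. Since $\xi$ is Killing, the exact form $\mathcal{L}_\xi\gamma=di_\xi\gamma$ is harmonic, so it vanishes. Therefore $\beta:=i_\xi\gamma$ and $\alpha:=\gamma-\eta\wedge\beta$ are basic, $d\beta=0$ and $d\alpha=-L\beta$. By Theorem \ref{EK}(a) we can write $\beta=\beta_0+d\sigma$ with $\beta_0\in\mathcal{H}^{k-1}_b$ and $\sigma$ basic. Then:
$$d(\alpha+L\sigma)=-L\beta_0.$$
The right-hand side is basic harmonic by Theorem \ref{EK}(c), so both sides vanish by (a). As $k-1<n$, it follows that $\beta_0=0$. By (a), (b) and (\ref{prim}), the closed basic form $\alpha+L\sigma$ equals $\psi+L\tau+d\rho$ with $\psi\in\mathcal{P}^k$, $\tau\in\mathcal{H}^{k-2}_b$ and $\rho$ basic. Since $L\tau=d(\eta\wedge\tau)$, we obtain:
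$$\gamma=\alpha+\eta\wedge d\sigma=\alpha+L\sigma-d(\eta\wedge\sigma)=\psi+d(\rho+\eta\wedge\tau-\eta\wedge\sigma).$$
The forms $\gamma$ and $\psi$ are harmonic and cohomologous, so $\gamma=\psi\in\mathcal{P}^k$.
\end{proof}
\end{tw}

The main theorem follows by combining the two results.

\begin{proof}[Proof of Theorem \ref{main}] By Ehresmann's theorem we may assume that all the $M_s$ are one manifold $M$, of dimension $2n+1$. Let $p,q\geq0$ and $k=p+q\leq n$. Theorem \ref{Tach} and (\ref{prim}) give:
$$\Pi^{p,q}_s\mathcal{H}^k_s=\mathcal{P}^{p,q}_s\subset\mathcal{H}^k_s.$$
The families $g_s$ and $\Pi^{p,q}_s$ are continuous, so $\dim\mathcal{P}^{p,q}_s$ is constant by Theorem \ref{Rank}. By (\ref{numbers}) these dimensions determine $h^{p,q}_s$ for all $0\leq p,q\leq n$, and the remaining basic Hodge numbers are zero.
\end{proof}

No derivative of the structure tensors enters (\ref{close}), so the argument proves slightly more:

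\begin{cor} On a compact manifold, the basic Hodge numbers are locally constant on the set of Sasakian structures with respect to the $C^0$ topology on the pairs $(g,\phi)$.
\begin{proof} Any two structures in a sufficiently small $C^0$-neighbourhood of a given one satisfy (\ref{close}) with $C=2$ for all the projections $\Pi^{p,q}$. This is all that the preceding proofs use to compare their basic Hodge numbers.
\end{proof}
\end{cor}

\begin{rem} The proof of Theorem \ref{Tach} uses that the transverse K\"{a}hler form is $d\eta$. Our argument therefore does not settle the analogous problem for arbitrary transversely K\"{a}hler foliations, raised in \cite[Question 1.2]{R1}.
\end{rem}

\end{document}
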